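\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\by}{\overline Y}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\err}{\mathfrak e}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

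\title[Asymptotic equivalence for fractional SDEs]{Asymptotic equivalence for stochastic differential equations with additive fractional noise:\\ the sharp smoothness threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ergodic equation in $\R^d$ with additive fractional noise of Hurst parameter $H>1/2$ is observed on $[0,\tau]$. Its drift is an unknown function of H\"older regularity $\beta\ge1$. On the nonparametric neighbourhoods attained by estimators, we prove that the model is asymptotically equivalent, in Le Cam's sense, to an explicit Gaussian shift when $\beta$ exceeds
\[
\beta_*=\max\Big\{\frac d2+1-\frac1H,\ \ 1-\frac1{2H}+\frac{d(2H-1)}{4-4H}\Big\}.
\]
When $\beta<\beta_*$, the Le Cam distance tends to its largest possible value around the fractional Ornstein--Uhlenbeck process. The second term in $\beta_*$ is caused by long memory. Above the threshold, global minimax problems with bounded loss reduce to Gaussian ones.
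\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$ and $H\in(1/2,1)$. Let $B$ be a two-sided fractional Brownian motion (fBm) in $\R^d$, with independent coordinates satisfying $\E|B^i_t-B^i_u|^2=|t-u|^{2H}$. We observe one path of
\begin{equation}\label{sde}
Y_t=y_0+\int_0^t b(Y_u)\,du+B_t,\qquad t\in[0,\tau].
\end{equation}
Here $y_0$ and $H$ are known, the drift $b$ is unknown, and $\tau\to\infty$. The law of the observation is denoted by $\PP^\tau_b$.

For drifts indexed by a finite-dimensional parameter, Liu, Nualart and Tindel \cite{LNT} established local asymptotic normality (LAN), and Chiba \cite{Ch} treated $1/4<H<1/2$. The point of LAN is that it reduces inference to a Gaussian shift. It does so along finitely many directions only. When $b$ is an unknown function, as in \cite{Sa,CM}, the number of relevant directions grows like a power of $\tau$. The appropriate notion is then asymptotic equivalence of experiments \cite{BL,Nu}. Our aim is to find the smoothness at which \eqref{sde} becomes Gaussian in this stronger sense.

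We work under the inward condition of \cite{LNT}, but ask only for Lipschitz regularity.

\begin{hypothesis}\label{hyp}
Constants $\alpha,\Lambda>0$ are fixed. All drifts belong to the class $\cB$ of maps $b:\R^d\to\R^d$ such that, for all $x,y$,
\[
|b(0)|\le\Lambda,\qquad |b(x)-b(y)|\le\Lambda|x-y|,\qquad \langle b(x)-b(y),x-y\rangle\le-\alpha|x-y|^2 .
\]
Two competing drifts differ by $h=m+f$, where $m\in\R^d$ is a constant and $f$ is supported in $[0,1]^d$.
\end{hypothesis}

\begin{notation}
Let $(\psi_\la)$ be an orthonormal basis of $L^2(\R^d;\R^d)$ made of compactly supported wavelets, of regularity larger than $\beta+2$ for the smoothness $\beta$ under consideration. The level of $\la$ is $|\la|\ge0$, with the scaling functions at level $0$. If $g$ has coefficients $g_\la$, we set
\[
\|g\|_a=\sup_\la 2^{|\la|(a+d/2)}|g_\la|,\qquad |g|_a^2=\sum_\la 2^{2a|\la|}g_\la^2 .
\]
These are equivalent to the H\"older--Zygmund and Sobolev norms of order $a$, see \cite{Me}. We also set $\nu=H-\frac12$ and $s=1-\frac1{2H}$. Both numbers lie in $(0,\frac12)$.
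\end{notation}

For $b\in\cB$ the equation has a stationary solution $\by$, whose marginal law we call $\mu_b$. Put
\[
\pi(dr)=\frac{r^{-H-1/2}\,dr}{|\Gamma(-\nu)|\sqrt{\Gamma(2H+1)\sin\pi H}},\qquad
\Sigma_b(f)=\E\Big|\int_0^\infty\big(f(\by_0)-f(\by_{-r})\big)\pi(dr)\Big|^2 .
\]
The form $\Sigma_b$ is the Fisher information found in \cite{LNT}. It vanishes on constants, which are estimated at the slower rate $\tau^{H-1}$. We therefore use the quadratic form
\begin{equation}\label{R}
R_{\tau,b}(h)=\tau\,\Sigma_b(f)+\kappa_H\,\tau^{2-2H}|\mu_b(h)|^2,
\end{equation}
where $\kappa_H=\Gamma(\frac32-H)^2/[(2-2H)\Gamma(2-2H)^2\,\Gamma(2H+1)\sin\pi H]$.

\begin{definition}
The Le Cam distance $\Delta$ between two experiments with the same parameter set is the infimum of the numbers $c$ such that each of them can be mapped by a Markov kernel to within total variation $c$ of the other, uniformly in the parameter. For a nonnegative quadratic form $R$, the Gaussian shift $\cG(R,\Theta)$ is the experiment with log-likelihood ratios $\mathcal N(h)-\frac12R(h)$, $h\in\Theta$. Here $\mathcal N$ is linear and, under the reference law, centered Gaussian with variance $R$.
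\end{definition}

Thus $\Delta\le1$. For every loss with values in $[0,1]$, any risk function available in one experiment is matched in the other up to $\Delta$, see \cite{LY}. We write $\cE_\tau(b_0,\Theta)=(\PP^\tau_{b_0+h})_{h\in\Theta}$ and consider the neighbourhoods
\[
\Theta_\tau(b_0,\beta,\eta)=\big\{m+f:\ b_0+m+f\in\cB,\ \|f\|_\beta\le1,\ |m|\le\tau^{H-1+\eta},\ \|f\|_{s-d/2}\le\tau^{-1/2+\eta}\big\}.
\]
We shall see that $\Sigma_b(f)$ behaves like $|f|_s^2$. The last two constraints thus allow $m$, and every wavelet coefficient of $f$, to move by $\tau^\eta$ standard errors. Finally, let
\[
\beta_0=s+\frac12\Big(d-\frac1H\Big)_+,\qquad \beta_1=s+\frac{d(2H-1)}{4-4H},\qquad \beta_*=\max(\beta_0,\beta_1).
\]

\begin{theorem}\label{main}
Let $\beta\ge1$, and write $\Theta_\tau=\Theta_\tau(b_0,\beta,\eta)$.

\noindent\emph{(i)} If $\beta>\beta_*$, then for all sufficiently small $\eta>0$,
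\[
\lim_{\tau\to\infty}\ \sup_{b_0\in\cB}\ \Delta\big(\cE_\tau(b_0,\Theta_\tau),\,\cG(R_{\tau,b_0},\Theta_\tau)\big)=0 .
\]

\noindent\emph{(ii)} Suppose that $\beta<\beta_*$, that $\alpha<1<\Lambda$, and that $b_0(x)=-x$. Then for every $\eta>0$,
\[
\lim_{\tau\to\infty}\Delta\big(\cE_\tau(b_0,\Theta_\tau),\,\cG(R_{\tau,b_0},\Theta_\tau)\big)=1 .
\]
\end{theorem}

The two exponents have different origins. Below $\beta_0$, there are cells of space which still carry information in the Gaussian model but are mostly never visited by $Y$. Below $\beta_1$, the effective number of parameters $\tau^{d/(2\beta-2s+d)}$ exceeds $\tau^{2-2H}$, which is the effective sample size of the noise. The uncertainty on the constant $m$ then changes the information on $f$ by a detectable amount. This second obstruction is present in dimension one, and $\beta_1\to\infty$ as $H\to1$.

Our second result shows that the neighbourhoods are attained, and draws the global consequence. Fix $b_*\in\cB$, $\beta\ge1$ with $\beta>\beta_*$, and a small $\eta$ as in Theorem \ref{main}(i). Put
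\[
\cC=\{b_*+m+f\in\cB:\ \|f\|_\beta\le\tfrac12\},\qquad \cC_t(b_0)=\{b\in\cC:\ b-b_0\in\Theta_t(b_0,\beta,\eta)\}.
\]
Consider any decision problem on $\cC$ with a loss in $[0,1]$, which may depend on $\tau$. Let $r_\tau$ be its minimax risk in model \eqref{sde}, randomized procedures being allowed. Let $r_\tau(b_0,t)$ be the minimax risk for the same loss over $\cC_t(b_0)$, in the Gaussian shift with information $R_{t,b_0}$.

\begin{theorem}\label{global}
There is an estimator $\hat b$ such that $\inf_{b\in\cC}\PP_b^\tau(b\in\cC_\tau(\hat b))\to1$. Moreover, there is $\theta>0$ such that, uniformly over the decision problems,
\[
\sup_{b_0\in\cC}r_\tau(b_0,\tau)-o(1)\ \le\ r_\tau\ \le\ \sup_{b_0\in\cC}r_\tau(b_0,\tau-\tau^{1-\theta})+o(1).
\]
\end{theorem}

The closest earlier results are due to Dalalyan and Rei{\ss} and concern Brownian noise. They proved asymptotic equivalence in dimension one \cite{DR1}. For monotone gradient drifts in dimension $d\ge2$, they proved local equivalence when $\beta>(d-1+\sqrt{2(d-1)^2-1})/2$, and asked about lower regularity \cite{DR2}. Their arguments rest on local time or on a spectral gap. Schmidt-Hieber \cite{SH} handled fractional noise in regression, where the design is deterministic. We know of no earlier result, positive or negative, on asymptotic equivalence for the drift in \eqref{sde}.

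Let us outline the proof. In \cite{DR1,DR2} the score is stopped and then completed by an independent Gaussian variable, so that its bracket becomes deterministic. Used once, this device tolerates a relative error $\ep$ in the information over $N$ directions if $\ep N\to0$. We apply it along a sequence of time blocks, in the manner of Lindeberg, and each time absorb the error by rescaling the remaining Gaussian data. This needs essentially only $\ep^2N\to0$. The rescaling is triangular with respect to the wavelet levels, an idea we take from Rei{\ss} \cite{Re}. Two estimates then replace the Markov property. One is a covariance bound for functionals localized in a small cell. The other shows that $\Sigma_b$ depends on $b$ only through a norm of negative order $1-1/H$. The negative result uses Bayes problems, as in \cite{BZ}; its second half exploits the sensitivity of high-dimensional experiments to the sample size, studied in \cite{LZ}.

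We do not treat the critical value $\beta=\beta_*$, non-Lipschitz drifts, or $H\le1/2$. For $H<1/2$ the form $\Sigma_b$ has negative order, and several of our arguments break down.

Section \ref{aux} contains the auxiliary results. Theorems \ref{main}(i) and \ref{global} are proved in Sections \ref{pf} and \ref{pfg}. Section \ref{ou} deals with the Ornstein--Uhlenbeck case and proves Theorem \ref{main}(ii).

\begin{notation}
We write $a\lesssim a'$ for $a\le Ca'$, where $C$ does not depend on $\tau$, on the drifts or on the other running parameters. For a random or deterministic $U$ and a deterministic $a$, we write $U\prec a$ if $\|U\|_{L^p}\le C_{p,\ep}\tau^\ep a$ for all $p\ge1$ and $\ep>0$, with the same uniformity. This relation is stable under products and under maxima of polynomially many terms. A quantity is \emph{negligible} if it is $\prec\tau^{-D}$ with $D$ as large as we wish. If $U\prec a$, then $\PP(|U|>\tau^\ep a)$ is negligible.
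\end{notation}

\section{Auxiliary results}\label{aux}

Let $V_j$ be the span of the wavelets of level $j$ whose support meets $[0,1]^d$. It has dimension $O(2^{jd})$, and all these supports lie in a fixed cube $Q_0$. We write $f_j$ for the component of $f$ in $V_j$, and use the obvious notation $V_{\le j}$, $f_{\le j}$. Throughout,
\[
J=\lceil2\log_2\tau\rceil,\qquad \ell=\log^2\tau,\qquad \gamma_j=2^{j(\beta_0-s)}=2^{j(d-1/H)_+/2}.
\]
The function $\chi$ equals $0$ on $(-\infty,\ell]$, equals $1$ on $[\ell+1,\infty)$, and is affine in between.

\subsection{Girsanov transform and decorrelation}
Let $W$ be the Brownian motion that generates the same filtration $(\cF_t)$ as $B$ on $\R_+$. Adding $\int_0^\cdot v$ to $B$ amounts to adding $\int_0^\cdot Av$ to $W$, where
\[
(Av)_t=(\Gamma(2H+1)\sin\pi H)^{-1/2}\,t^\nu D_{0+}^\nu[u^{-\nu}v_u](t),
\]
see \cite{DU,NO}. Extend $v$ by zero to $\R_-$. Marchaud's formula for $D^\nu_{0+}$ gives $A=\cD+\cK$, with
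\begin{equation}\label{ADK}
(\cD v)_t=\int_0^\infty(v_t-v_{t-r})\,\pi(dr),\qquad (\cK v)_t=t^{-1-\nu}\int_0^tk(u/t)\,v_u\,du .
\end{equation}
Here $k(x)$ is a constant multiple of $(x^{-\nu}-1)(1-x)^{-1-\nu}$. Thus $|k(x)|\lesssim x^{-\nu}+(1-x)^{-\nu}$ and $k\in L^2(0,1)$. The function $q=A1$ is a multiple of $t^{-\nu}$, and $\int_0^\tau q^2=\kappa_H\tau^{2-2H}$.

For the two-sided fBm, the Cameron--Martin norm of $\int v$ is a multiple of $\|v\|_{\dot H^\nu(\R)}$. Restricting the time axis can only decrease it. Hence, for any interval $T\subset\R_+$,
\begin{equation}\label{CM}
\|Av\|_{L^2(\R_+)}\lesssim\|v\|_{\dot H^\nu(\R)},\qquad \|A\1_T\|_{L^2(\R_+)}\lesssim|T|^{1-H}.
\end{equation}
For $h=b-b_0$, the integral $\int_0^\tau|A[h(Y)]|^2$ is finite almost surely under both laws, by \eqref{point} below. Girsanov's theorem and localization therefore give
\begin{equation}\label{lik}
\log\frac{d\PP_b^\tau}{d\PP_{b_0}^\tau}=\int_0^\tau\langle A[h(Y)]_t,dW_t\rangle-\frac12\int_0^\tau|A[h(Y)]_t|^2dt,
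\end{equation}
where $W$ is computed from $Y$ using the drift $b_0$.

\begin{lemma}\label{TV}
Let $u$ be adapted, let $a\in(0,1]$, and set $c=2a+\PP(\|u\|_{L^2[0,\tau]}\ge a)$. A probability with density $\exp(\int\langle u,dW\rangle-\frac12\int|u|^2)$ is within total variation $c$ of $\PP$. The law of $W+\int u$ is within $c$ of the law of $W$, jointly with any $\cF_0$-measurable variable.
\end{lemma}

\begin{proof}
Stop $u$ when its $L^2$ norm reaches $a$. The exponential martingales $\mathcal Z_\pm$ of plus or minus the stopped process satisfy $\E|\mathcal Z_\pm-1|\le(e^{a^2}-1)^{1/2}\le2a$. The density in the first claim equals $\mathcal Z_+$ unless stopping occurs. For the second claim, the shift by the stopped process is a Brownian motion under $\mathcal Z_-\PP$.
\end{proof}

\begin{lemma}\label{decor}
\emph{(i)} Let $U,U'$ be unions of at most three intervals of length $\ell$, at distance $\rho\ge10\ell$ from each other. Let $F,F'$ be functions of the increments of $B$ within $U$ and $U'$ respectively. If $\ep\in(0,1)$ and $C\ell\rho^{2H-2}\le\ep$, then
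\[
|\Cov(F,F')|\lesssim\ep^{-1}\ell\rho^{2H-2}\|F\|_{L^{1+\ep}}\|F'\|_{L^{1+\ep}} .
\]
\emph{(ii)} If $t'\ge4t$, the joint law of the increments within $[0,t]$ and within $[t',\infty)$ is at total variation distance $O((t/t')^{1-H})$ from the product of its marginals.
\end{lemma}

\begin{proof}
The variance of $\int v\,dB^i$ is a multiple of $\|v\|^2_{\dot H^{-\nu}}$, and covariances are given by the kernel $H(2H-1)|u-u'|^{2H-2}$. Multiply this kernel by smooth cutoffs adapted to two intervals of lengths $l,l'$ at distance $\rho\gtrsim l\vee l'$. By scaling, the result has norm $O((ll')^{1-H}\rho^{2H-2})$ in $\dot H^\nu\otimes\dot H^\nu$. Summing over a partition of unity, dyadic in case (ii), bounds the Hilbert--Schmidt norm of the correlation operator between the two Gaussian spaces. The bound is $c=C\ell\rho^{2H-2}$ in case (i) and $C(t/t')^{1-H}$ in case (ii). Claim (ii) follows from the formula for Gaussian relative entropy and Pinsker's inequality.

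For (i), expand $F$ and $F'$ in Wiener chaos. Then
\[
|\Cov(F,F')|\le\sum_{n\ge1}c^n\|F_n\|_{L^2}\|F_n'\|_{L^2}\le\frac c\ep\sum_{n\ge1}\ep^n\|F_n\|_{L^2}\|F'_n\|_{L^2}.
\]
Nelson's hypercontractivity \cite{Ja} states that $\sum_n\ep^n\|F_n\|_{L^2}^2\le\|F\|_{L^{1+\ep}}^2$. The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

\subsection{Pathwise and density bounds for the solution}
Two solutions with the same drift and noise approach each other at rate $e^{-\alpha t}$. If $U$ is the stationary solution of $dU=-U\,dt+dB$, then
\[
\tfrac d{dt}|Y-U|\le-\alpha|Y-U|+\Lambda+(\Lambda+1)|U| .
\]
So the supremum of $|Y|$ over a unit interval has bounded moments of all orders. Starting the equation at time $-n$ and letting $n\to\infty$ defines $\by$ as a causal function of the increments of $B$, and $|Y_t-\by_t|\le e^{-\alpha t}|y_0-\by_0|$. This difference is negligible for $t\ge\ell$.

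Put $\varpi(r)=r^H(1+|\log r|)$. By the modulus of continuity of $B$, for each $C$ there is a random variable $1\le Z\prec1$ with the following property. On $[-\tau^C,\tau^C]$, the paths of $\by$ and of $Y$ (at nonnegative times) are bounded by $Z$, and their increments over a time $r\le1$ are bounded by $Z\varpi(r)$. Let $\vartheta_j(r)=1\wedge2^j\varpi(r)$ for $r\le1$, and $\vartheta_j(r)=1$ for $r>1$. For $j\le J$,
\begin{equation}\label{theta}
\int\vartheta_j\,d\pi\prec2^{js},\qquad \int_0^\infty\vartheta_j(r)^2r^{-2H}dr\prec2^{2js}.
\end{equation}
Suppose that $g$ is bounded by $M$ and has Lipschitz constant at most $2^jM$. Then \eqref{ADK} and \eqref{theta} give, uniformly in $g$ and $t\le\tau$,
\begin{equation}\label{point}
|\cD[g(\by)]_t|\prec2^{js}M,\qquad |A[g(Y)]_t|+|\cD[\1_{\R_+}g(Y)]_t|\prec M(2^{js}+t^{-\nu}).
\end{equation}
The same bounds hold with a factor $\chi$ or $1-\chi$ inside the brackets. They apply in particular to $f-f_{\le j}$ when $f$ is as in Hypothesis \ref{hyp}. Such an $f$ has Lipschitz constant at most $2\Lambda$, so we may take $M\lesssim(1+j)2^{-j}$.

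Two further reductions will be used for $g\in V_{\le J}$ with $|g|_0\le1$. First, restricting $\pi$ to $[\tau^{-C},\tau^C]$ changes $\cD[g(\by)]$ by a negligible amount if $C$ is large, because $0<\nu<H$. Second, and consequently, $\cD[\chi g(Y)]-\cD[\chi g(\by)]$ is negligible. Both statements are uniform in $g$.

For $g\in V_j$, let $g^*=2^{jd/2}\sum_\la|g_\la|\1_{Q_\la}$, where $Q_\la$ is a cube of side $O(2^{-j})$ containing the support of $\psi_\la$. Then $|g|\lesssim g^*$, and
\begin{equation}\label{env}
|g(x)-g(y)|\lesssim(1\wedge2^j|x-y|)\big(g^*(x)+g^*(y)\big),\qquad (g^*)^2\lesssim2^{jd}\sum_\la g_\la^2\1_{Q_\la}.
\end{equation}

Finer bounds on marginal densities can be found in \cite{LPS}. The next lemma is what we need.

\begin{lemma}\label{dens}
\emph{(i)} Given $(\by_u)_{u\le t-r}$, the variable $\by_t$ has a density bounded by $C(1\wedge r)^{-Hd}$.

\noindent\emph{(ii)} There is $r_0>0$ such that, for every fixed $K$, all $r\le r_0$ and all $\Phi\ge0$,
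\[
\E\,\Phi(\by_0,\by_r)\gtrsim r^{-Hd}\iint_{|x|\le K,\ |x-y|\le r^H}\Phi(x,y)\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Let $\phi$ be a rescaled copy of a fixed smooth nondecreasing function, with $\phi=0$ before $t-r$ and $\phi=r^H$ after $t$. By scaling, its Cameron--Martin norm is a constant. Replace $B$ by $B+\xi\phi$, with $\xi\in\R^d$. By Gronwall's lemma, the map $\xi\mapsto\by_t-r^H\xi$ has Lipschitz constant at most $\Lambda re^{\Lambda r}r^H$. This is at most $r^H/2$ for $r\le r_0$. Hence $\xi\mapsto\by_t$ is a bi-Lipschitz bijection of $\R^d$, with both constants of order $r^H$.

For (i) we may assume $r\le r_0$. Write $B=B^\circ+\xi\phi$, where $\xi$ is a nondegenerate Gaussian vector independent of $B^\circ$. The path of $\by$ up to time $t-r$ is a function of $B^\circ$, so the claim follows by conditioning on $B^\circ$.

For (ii), take such functions $\phi_1$ for $[-r_0,0]$ and $\phi_2$ for $[0,r]$. Let $\Omega_0$ be the event on which $|\by_0|$, $r^{-H}\sup_{u\le r}|B_u-B_0|$ and the Wiener integrals associated with $\phi_1,\phi_2$ are at most $M$. For a large constant $M$, $\PP(\Omega_0)\ge1/2$. By the Cameron--Martin formula, for any fixed $M'$ and any functional $F\ge0$,
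\[
\E F(B)\gtrsim\E\Big[\1_{\Omega_0}\iint_{|\xi_1|,|\xi_2|\le M'}F(B+\xi_1\phi_1+\xi_2\phi_2)\,d\xi_1d\xi_2\Big].
\]
Take $M'$ large. On $\Omega_0$, the map $\xi_1\mapsto\by_0$ covers $\{|x|\le K\}$. For such an $x$ and $\xi_2=0$, we have $|\by_r-x|\lesssim r^H$, so $\xi_2\mapsto\by_r$ covers $\{|y-x|\le r^H\}$. The two Jacobians are $O(1)$ and $O(r^{Hd})$. A change of variables gives (ii).
\end{proof}

\subsection{Ergodic estimates}
The operator $\cD$ is a Fourier multiplier whose modulus is proportional to $|\xi|^\nu$. The spectral representation of $g(\by)$ therefore gives, for a constant $c_H>0$,
\begin{equation}\label{gag}
\Sigma_b(g)=c_H\int_0^\infty\E|g(\by_r)-g(\by_0)|^2\,r^{-2H}dr .
\end{equation}

\begin{lemma}\label{fisher}
We have $\Sigma_b(g)\gtrsim|g|_s^2$ for Lipschitz functions $g$ supported in $Q_0$, and $\Sigma_b(g)\prec|g|_s^2$ for $g\in V_{\le J}$.
\end{lemma}

\begin{proof}
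Insert Lemma \ref{dens}(ii) in \eqref{gag}, with $K$ large, and integrate over $r\in[|x-y|^{1/H},r_0]$. For some $c>0$ this gives
\[
\Sigma_b(g)\gtrsim\iint_{|x-y|\le c}\frac{|g(x)-g(y)|^2}{|x-y|^{d+2s}}\,dx\,dy .
\]
By the fractional Poincar\'e inequality, the right side dominates $|g|_s^2$. For $g\in V_j$, \eqref{env} and the boundedness of the density of $\mu_b$ give $\E|g(\by_r)-g(\by_0)|^2\prec\vartheta_j(r)^2|g|_0^2$. Use \eqref{theta} and sum over the $J+1\prec1$ levels.
\end{proof}

\begin{lemma}\label{occ}
There is $Z'\prec1$ such that, simultaneously for all $g\in V_{\le J}$, all $|c|\lesssim|g|_0$, all $\tilde\chi\in\{1,\chi,1-\chi\}$ and all intervals $T\subset[0,\tau]$ with $|T|\ge1$,
\[
\int_T\big|\cD[\tilde\chi\,(g(\by)-c)]_t\big|^2dt\le Z'\big(|T|\,|g|_s^2+|g|_{\beta_0}^2\big).
\]
\end{lemma}

\begin{proof}
Let $Q=Q_\la$ with $|\la|=j$. Order the integration times and apply Lemma \ref{dens}(i) repeatedly. This gives
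\[
\E\Big(\int_T\1_Q(\by_t)dt\Big)^n\le n!\,C^n\Big(\int_0^{|T|}1\wedge\big[2^{-jd}(1\wedge r)^{-Hd}\big]dr\Big)^n\le n!\,\big(C'2^{-jd}(|T|+\gamma_j^2)\big)^n .
\]
Take a maximum over the polynomially many $\la$ and intervals with integer endpoints. By \eqref{env}, $\int_Tg^*(\by_t)^2dt\prec(|T|+\gamma_j^2)|g|_0^2$, uniformly in $g\in V_j$ and $T\subset[-\tau^C,\tau^C]$. The increment of $\tilde\chi g(\by)$ between $t-r$ and $t$ is at most $CZ\vartheta_j(r)(g^*(\by_t)+g^*(\by_{t-r}))$. Apply Minkowski's inequality in $\pi(dr)$, use \eqref{theta}, and sum over levels. The constant $c$ is harmless since $|\cD\tilde\chi|\lesssim1$.
\end{proof}

The next lemma separates the contribution of short visits to a cell from that of long memory.

\begin{lemma}\label{cov}
Let $Q$ be a cube of side $\delta\asymp2^{-i}$ with $i\le J$, and let $r_1,r_2,r_3\in[0,\tau^C]$. Let $\Phi_t=\Phi(\by_{t-r_1},\by_{t-r_2},\by_{t-r_3})$, where $\Phi$ has Lipschitz constant at most $\tau^C$. Suppose that $|\Phi_t|\le Z_t\sum_a\1_Q(\by_{t-r_a})$ with $Z_t\prec1$. Then, for intervals $T$ with $1\le|T|\le\tau^C$ and deterministic $w\in L^2(T)$,
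\[
\Var\Big(\int_Tw(t)\Phi_t\,dt\Big)\prec\|w\|_{L^2}^2\,2^{-2id}\big(\gamma_i^2+|T|^{2H-1}\big).
\]
\end{lemma}

\begin{proof}
By stationarity it suffices to bound $\int_0^{|T|}|\Cov(\Phi_0,\Phi_t)|dt$. Fix $\ep>0$ and set $\rho(t)=\min_{a,a'}|t+r_a-r_{a'}|$. Lemma \ref{dens}(i) gives
\[
|\Cov(\Phi_0,\Phi_t)|\prec\delta^d\sum_{a,a'}1\wedge\big[\delta^d(1\wedge|t+r_a-r_{a'}|)^{-Hd}\big].
\]
The set $\{\rho(t)\le\tau^\ep\}$ has measure $O(\tau^\ep)$, so it contributes $\prec\delta^{2d}(\gamma_i^2+\tau^\ep)$.

Now suppose $\rho(t)>\tau^\ep$. Replace each $\by_u$ by the value at time $u$ of the solution started from $0$ at time $u-\ell$. This changes $\Phi_0$ and $\Phi_t$ by negligible amounts, after which Lemma \ref{decor}(i) applies. Since $\|\Phi_0\|_{L^{1+\ep}}\prec\delta^{d/(1+\ep)}$, we obtain $|\Cov(\Phi_0,\Phi_t)|\prec\tau^{C\ep}\delta^{2d}\rho(t)^{2H-2}$. Finally $\int_0^{|T|}\rho(t)^{2H-2}dt\lesssim|T|^{2H-1}$, and $\ep$ is arbitrary.
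\end{proof}

\subsection{Dependence on the drift}
In this subsection $b,b_0\in\cB$, $h=b-b_0=m+f$, and
\begin{equation}\label{omega}
\omega=\tau^{-1}+|m|+\|f\|_{1-1/H}.
\end{equation}
We start with an averaging estimate in the spirit of \cite{CG}. Its proof uses the short-time Gaussian approximation of \cite{DRo}.

\begin{lemma}\label{avg}
Let $Y$ solve \eqref{sde} with any drift in $\cB$. Uniformly in $0\le u<t\le u+1$, we have $\int_u^th(Y_v)dv\prec\omega(t-u)^H$.
\end{lemma}

\begin{proof}
Decompose $f$ into Littlewood--Paley blocks. The constant $m$ and the lowest block are bounded by $C\omega$. So is the sum of the blocks above $J$, since $f$ is Lipschitz. It remains to treat one block $g$, with frequencies of order $2^j$, $j\le J$, and $\|g\|_\infty\lesssim2^{j(1/H-1)}\omega$. Put $\rho=\tau^\ep2^{-j/H}$, so that $\rho^{1-H}\|g\|_\infty\lesssim\tau^\ep\omega$.

The integral over $[u,t\wedge(u+\rho)]$ is at most $\rho^{1-H}(t-u)^H\|g\|_\infty$. So assume $t-u>\rho$, and let $v\in[u+\rho,t]$. Given $\cF_{v-\rho}$, the variable $Y_{v-\rho}+B_v-B_{v-\rho}$ is Gaussian, with scalar covariance at least $c\rho^{2H}$. It differs from $Y_v$ by $\prec\rho$. Convolution with this Gaussian law reduces $\|g\|_\infty$ by a factor $C\exp(-c\tau^{2H\ep})$. Hence
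\[
\E[g(Y_v)\mid\cF_{v-\rho}]\prec2^j\rho\,\|g\|_\infty\lesssim\tau^\ep\omega .
\]
Along each arithmetic progression of step $\rho$, the variables $g(Y_v)-\E[g(Y_v)\mid\cF_{v-\rho}]$ are bounded martingale differences. By Azuma's inequality, their integral has $L^p$ norm at most
\[
C_p\|g\|_\infty\sqrt{\rho(t-u)}\le C_p\|g\|_\infty\,\rho^{1-H}(t-u)^H .
\]
Since $\ep$ is arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{resp}
Suppose $\omega\le\tau^{-\kappa}$ for a fixed $\kappa>0$. Then, for $g\in V_{\le J}$,
\[
|\Sigma_b(g)-\Sigma_{b_0}(g)|\prec\omega|g|_s^2,\qquad|\mu_b(g)-\mu_{b_0}(g)|\prec\omega|g|_0 .
\]
\end{proposition}

\begin{proof}
Let $\Phi\ge0$ be a bounded continuous function of $(\by_0,\by_r)$. We show that for all $\ep,D>0$ and large $\tau$, uniformly in $r>0$ and $\Phi$,
\begin{equation}\label{harn}
\E_b\Phi\le(1+\tau^{4\ep}\omega)\,\E_{b_0}\Phi+\tau^{-D}(\E_b\Phi^2)^{1/2}.
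\end{equation}
The same then holds with $b$ and $b_0$ exchanged. For $\Phi(x,y)=|g(x)-g(y)|^2$ we have $(\E\Phi^2)^{1/2}\lesssim\tau^C|g|_0^2(1\wedge r^{2H})$. So \eqref{gag} and Lemma \ref{fisher} give the first claim. The second follows by taking for $\Phi$ the positive and negative parts of the coordinates of $g$.

To prove \eqref{harn} we use a coupling by an adapted control, a method used for fractional noise in \cite{Ha}. Let $Y$ have drift $b$, and put $F_t=\int_0^th(Y_u)du$. Interpolate between Lemma \ref{avg} and the bound $|F_t-F_u|\lesssim|t-u|$, recalling that $\omega\ge\tau^{-1}$. Kolmogorov's criterion then gives $H'\in(H,1)$ such that the $H'$-H\"older seminorm of $F$ on any unit interval is $\prec\tau^\ep\omega$.

Let $dY'=(b_0(Y')+v)\,dt+dB$ with $Y'_0=y_0$, and put $X=Y-Y'$. Then
\[
\dot X=h(Y)+b_0(Y)-b_0(Y')-v .
\]
Fix $t_1\ge1$ and $t_2=t_1+r$. We choose $v$ supported in $[t_1-1,t_1]$ and $[t_2-1\wedge r,\,t_2]$, so as to get $X_{t_1}=X_{t_2}=0$.

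Consider an uncontrolled stretch starting at a time $u_0$ with $X_{u_0}=0$. The process $U_t=\int_{u_0}^te^{-(t-u)}dF_u$ is $\prec\tau^\ep\omega$, and $\frac d{dt}|X-U|\le-\alpha|X-U|+(\Lambda+1)|U|$. Hence $X\prec\tau^\ep\omega$ on this stretch.

On a control interval $[a_0,a_\infty]$, put $l_n=2^{-n-1}(a_\infty-a_0)$ and $a_{n+1}=a_n+l_n$. Take $v=X_{a_n}/l_n$ on $[a_n,a_{n+1})$. Let $M$ be the H\"older seminorm of $F$ on $[a_0,a_\infty]$. Gronwall's lemma gives
\[
|X_{a_{n+1}}|\lesssim Ml_n^{H'}+l_n|X_{a_n}| .
\]
As $l_n$ decreases geometrically, induction yields $|X_{a_n}|\lesssim(M+|X_{a_0}|)l_n^{H'}$ for $n\ge1$. So $X_{a_\infty}=0$. Moreover $X_{a_0}=0$ whenever $l_0<1/2$. By \eqref{CM}, this interval contributes to $\|Av\|_{L^2}$ at most
\[
C\sum_n|X_{a_n}|\,l_n^{-H}\lesssim M+|X_{a_0}|\prec\tau^\ep\omega .
\]

Take $\ep<\kappa/4$, and stop $Av$ at time $t_2$, or earlier if its $L^2$ norm reaches $\tau^{2\ep}\omega$. Let $\mathcal Z$ be the Girsanov density that makes the corresponding shift of $W$ a Brownian motion. Under $\mathcal Z\PP$, the solution with drift $b_0$ driven by the shifted noise has law $\PP_{b_0}$. Outside an event of negligible probability, this solution equals $Y$ at times $t_1$ and $t_2$, and $\mathcal Z^{-1}\le1+\tau^{4\ep}\omega$. This proves \eqref{harn} with $(Y_{t_1},Y_{t_2})$ in place of the stationary pair. All bounds are uniform in $t_1$, so we may let $t_1\to\infty$.
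\end{proof}

\subsection{Comparison with a Gaussian shift}
We use two standard facts. The experiment $\cG(R+R')$ is equivalent to the product of $\cG(R)$ and $\cG(R')$. In $\cG(R)$, the laws with parameters $x$ and $y$ are within total variation $R(x-y)^{1/2}$.

Let $V=\bigoplus_jV_j$ be a finite-dimensional space, with projections $p_j$, and let $\varphi_t:V\to\R^d$ be adapted linear maps. Given $0=t_0<\dots<t_K=\tau$, put $T_k=[t_{k-1},t_k]$ and
\[
\hat I_k(y,x)=\int_{T_k}\langle\varphi_t(y),\varphi_t(x)\rangle\,dt .
\]
Let $I_1,\dots,I_K$ be deterministic nonnegative forms, let $R_K$ be positive definite, and put $R_{k-1}=R_k+I_k$. Let $\Gamma\ge1$ bound $\sum_j\|p_j\|$ for each of the scalar products $R_k$. Define
\[
e_{k,j}(x)=\sup\big\{|(\hat I_k-I_k)(y,p_jx)|:\ y\in V_{\le j},\ R_k(y)\le1\big\}.
\]

\begin{proposition}\label{lind}
Suppose that $I_k$ and $\hat I_k$ are surely at most $R_k/(8\Gamma^4)$, for all $k$. Let $\PP_x$ have density $\exp(\int_0^\tau\langle\varphi_t(x),dW_t\rangle-\frac12\int_0^\tau|\varphi_t(x)|^2dt)$. Then, for any $\mathcal X\subset V$,
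\[
\Delta\big((\PP_x)_{x\in\mathcal X},\cG(R_0,\mathcal X)\big)\le\sup_{x\in\mathcal X}R_K(x)^{1/2}+\sum_{k=1}^K\sup_{x\in\mathcal X}\E_x\Big[1\wedge2\Gamma\sum_je_{k,j}(x)\Big].
\]
\end{proposition}

\begin{proof}
\emph{A triangular factorization.} Fix $k$. Equip $V$ with the scalar product $R_k$, and identify bilinear forms with operators. The symmetric operator $E=\hat I_k-I_k$ has norm at most $1/(8\Gamma^4)$. For a bilinear form $F$, put
\[
\mathcal TF(y,x)=\sum_jF\big(p_{<j}y+\tfrac12p_jy,\ p_jx\big).
\]
Then $\|\mathcal TF\|\le\Gamma^2\|F\|$, and $\mathcal TF+(\mathcal TF)^*=F$ when $F$ is symmetric. The map $U\mapsto-\mathcal T(E+U^*U)$ is therefore a contraction of the ball of radius $1/(4\Gamma^2)$. Its fixed point $U$ is a measurable function of $E$ and satisfies
\[
(1+U)^*(1+U)=1-E .
\]
For a unit vector $y$ we have $\langle y,Up_jx\rangle=-(E+U^*U)(y',p_jx)$, where $y'\in V_{\le j}$ has norm at most $\Gamma$. Hence $\|Up_jx\|\le\Gamma e_{k,j}(x)+\frac14\|Up_jx\|$, and so
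\begin{equation}\label{Ux}
\|Ux\|\le2\Gamma\sum_je_{k,j}(x).
\end{equation}

\emph{Hybrid experiments.} In experiment $\mathcal H_k$, one observes $\cF_{t_k}$ and $x+\xi$, where $\xi$ is an independent standard Gaussian vector of $(V,R_k)$. Then $\mathcal H_0$ is $\cG(R_0)$, and $\mathcal H_K$ is within $\sup R_K(x)^{1/2}$ of $(\PP_x)$. In experiment $\mathcal H_k'$, one observes $\cF_{t_k}$ and $(1+U)x+\xi$ instead. By \eqref{Ux}, the distance between $\mathcal H_k$ and $\mathcal H_k'$ is at most the $k$-th term of the asserted sum.

It remains to see that $\mathcal H_k'$ is exactly equivalent to $\mathcal H_{k-1}$. The Gaussian observation in $\mathcal H'_k$ has information $R_k-E=R_{k-1}-\hat I_k$. So the likelihood ratio of $\mathcal H'_k$ with respect to $x=0$ is that of $\cF_{t_{k-1}}$ multiplied by
\[
\exp\big(M(x)-\tfrac12R_{k-1}(x)\big),
\]
where $M$ is a random linear form. Under the parameter $0$, this factor has conditional expectation one given $\cF_{t_{k-1}}$, for every $x\in V$. Hence $M$ is independent of $\cF_{t_{k-1}}$ and Gaussian with covariance $R_{k-1}$. The pair $(\cF_{t_{k-1}},M)$ is sufficient, and it generates the experiment $\mathcal H_{k-1}$.
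\end{proof}

\section{Proof of Theorem \ref{main}(i)}\label{pf}

We prove a quantitative statement that covers neighbourhoods of any shape.

\begin{proposition}\label{master}
Let $b_0\in\cB$, and let $\Theta$ be a set of perturbations $h=m+f$ with $b_0+h\in\cB$. Put
\[
\err=\tau^{-1/2}+\sup_{h\in\Theta}\Big\{|m|+\|f\|_{\beta_0}+\tau^{1/2}\big(\tau^{H-1}+|m|+\|f\|_{1-1/H}\big)\|f\|_s\Big\}.
\]
Then $\Delta(\cE_\tau(b_0,\Theta),\cG(R_{\tau,b_0},\Theta))\prec\err^{1/2}$.
\end{proposition}

Since $\Delta\le1$, we may assume that $\err\le\tau^{-\kappa}$ for a fixed $\kappa>0$. The number $\omega$ in \eqref{omega} is at most $\err$, so Proposition \ref{resp} applies. We abbreviate $\mu=\mu_{b_0}$ and $\Sigma=\Sigma_{b_0}$. In Steps 1--4 we work under $\PP_b$, with $b=b_0+h$. The process $\by$ is the stationary solution for $b$, and $\bar g_u=g(\by_u)-\mu_b(g)$.

\medskip\noindent
{\it Step 1.} We first replace the integrand in \eqref{lik} by a more convenient one. Let $V_{-1}=\R^d$ and $V=V_{-1}\oplus V_0\oplus\dots\oplus V_J$. For $n\in V_{-1}$ and $g\in V_0\oplus\dots\oplus V_J$, put
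\[
\varphi_t(n,g)=q_t\,n+\cD\big[\chi\,(g(Y)-\mu(g))\big]_t .
\]
This is a function of the observation and of $b_0$ only. To $h$ we associate $x^h=(m+\mu(f_{\le J}),f_{\le J})$. We claim that
\begin{equation}\label{step1}
\E\,\big\|A[h(Y)]-\varphi(x^h)\big\|_{L^2[0,\tau]}\prec\err .
\end{equation}
Write $g=f_{\le J}$, so that $\|g\|_\infty\lesssim\|f\|_s$, and let $v=\1_{\R_+}(g(Y)-\mu(g))$. The difference in \eqref{step1} equals
\[
A[(f-g)(Y)]+\cD[(1-\chi)v]+\cK v .
\]
By \eqref{point}, the first term is $\prec\tau^{-1}(1+t^{-\nu})$. The second is $\prec\|f\|_s(1+t^{-\nu})$ for $t\le\ell+2$, and $\prec\|f\|_s(t-\ell-1)^{-1-\nu}$ afterwards. The third is $O(t^{-\nu}\|f\|_s)$, which suffices for $t\le2\ell$. For $t\ge2\ell$ we split
\[
v_u=\bar g_u+(\mu_b-\mu)(g)+\big(g(Y_u)-g(\by_u)\big).
\]
The weight $u\mapsto t^{-1-\nu}k(u/t)$ has squared $L^2$ norm $O(t^{-2H})$. By Lemma \ref{cov} with $i=0$, the first part contributes to $(\cK v)_t$ a centered variable of variance $\prec\|f\|_s^2/t$. By Proposition \ref{resp}, the second part contributes $\prec t^{-\nu}\omega\|f\|_s$. The third part is negligible for $u\ge\ell$, and the times $u\le\ell$ contribute $\prec\|f\|_s/t$. Integrating in $t$, we find that the left side of \eqref{step1} is $\prec\tau^{-1/2}+\|f\|_s(1+\tau^{1-H}\omega)\lesssim\err$.

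\medskip\noindent
{\it Step 2.} Next we choose the blocks. Let $\zeta=\tau^\theta$, where $\theta>0$ is small. Take a partition with
\[
1\le|T_k|\lesssim1+(\tau-t_k)/\zeta,\qquad K\prec\zeta,
\]
obtained by letting the remaining time decrease geometrically. Set
\[
I_k(n,g)=|n|^2\int_{T_k}q^2+|T_k|\,\Sigma(g),\qquad R_K(n,g)=\zeta\big(|n|^2+|g|_{\beta_0}^2\big).
\]
By Lemma \ref{fisher}, each $R_k$ is within a factor $\prec1$ of a form that is diagonal in the wavelet basis. Hence $\Gamma\prec1$. Moreover
\begin{equation}\label{block}
|T_k|\,|g|_s^2+|g|_{\beta_0}^2+|n|^2\int_{T_k}q^2\ \lesssim\ \zeta^{-(2-2H)}R_k(n,g).
\end{equation}
For the terms in $g$ this follows from $R_k\gtrsim(\tau-t_k)|g|_s^2+\zeta|g|_{\beta_0}^2$. For the term in $n$, suppose first that $t_k\le\tau/2$. Then $\int_{T_k}q^2\lesssim1+(\tau/\zeta)^{2-2H}$, while $R_k\gtrsim(\zeta+\tau^{2-2H})|n|^2$. If $t_k>\tau/2$, use instead that $q^2\asymp\tau^{1-2H}$ on $[t_{k-1},\tau]$.

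Combine \eqref{block} with Lemmas \ref{fisher} and \ref{occ}. For large $\tau$ we get $I_k\le R_k/(8\Gamma^4)$. Outside an event of negligible probability, we also get $\hat I_k<R_k/(8\Gamma^4)$ for all $k$.

\medskip\noindent
{\it Step 3.} Fix a block $T=T_k$ of length $L$, and a level $j\ge0$. Let
\[
a_j=2^{j(s+d/2)}\max_{|\la|=j}|f_\la|,\qquad S_j=\{g\in V_0\oplus\dots\oplus V_j:\ |g|_s\le1\}.
\]
Then $a_j\le\|f\|_s$ and $\gamma_ja_j\le\|f\|_{\beta_0}$. Also $|f_j|_s\lesssim a_j$, and $f_j$ satisfies the assumption of \eqref{point} with $M\lesssim2^{-js}a_j$. Up to a negligible error, $\varphi_t(0,g)=G_t(g)+\rho_t(g)$, where
\[
G_t(g)=\cD[g(\by)]_t,\qquad\rho_t(g)=-\cD[(1-\chi)\bar g]_t+(\mu_b-\mu)(g)\,(\cD\chi)_t .
\]
The process $G(g)$ is stationary and centered, with $\E\langle G_t(g),G_t(g')\rangle=\Sigma_b(g,g')$. Lemma \ref{occ} and \eqref{point} give
\begin{equation}\label{G}
\sup_{g\in S_j}\|G(g)\|_{L^2(T)}\prec L^{1/2}+\gamma_j,\qquad\|\varphi(0,f_j)\|_{L^2(T)}\prec L^{1/2}a_j .
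\end{equation}
In this step we show that the remainder satisfies
\begin{equation}\label{rho}
\E\sup_{g\in S_j}\|\rho(g)\|^2_{L^2(T)}\prec\gamma_j^2+L\omega^2,\qquad\E\|\rho(f_j)\|^2_{L^2(T)}\prec a_j^2(1+L\omega^2).
\end{equation}
The second term of $\rho$ is handled by Proposition \ref{resp}. For the first term, Lemma \ref{occ} and \eqref{point} cover the times $t\le\ell+2$. For later times,
\[
-\cD[(1-\chi)\bar g]_t=\int_{r\ge t-\ell-1}(1-\chi_{t-r})\,\bar g_{t-r}\,\pi(dr).
\]
Discard the negligible range $r>\tau^C$, and split the rest into dyadic ranges $[r',2r']$. Take $g=\psi_\la$ with $|\la|=i$. By Lemma \ref{cov}, such a range has variance
\[
\prec2^{id}\,r'^{-2H}\,2^{-2id}\big(\gamma_i^2+r'^{\,2H-1}\big)\lesssim2^{-id}\gamma_i^2/r' .
\]
We sum over the ranges and over $|\la|\le j$, and apply the Cauchy--Schwarz inequality in $\la$. The supremum over $S_j$ then has second moment $\prec\gamma_j^2/(t-\ell-1)$. For $g=f_j$, Lemma \ref{cov} with $i=0$ gives $a_j^2/(t-\ell-1)$ instead. Integration in $t$ proves \eqref{rho}.

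\medskip\noindent
{\it Step 4.} We now bound the fluctuations of the information. For $|\la|=i\le j$, write $\langle G_t(\psi_\la),G_t(f_j)\rangle$ as the integral against $\pi(dr)\pi(dr')$ of
\[
\big\langle\psi_\la(\by_t)-\psi_\la(\by_{t-r}),\ f_j(\by_t)-f_j(\by_{t-r'})\big\rangle .
\]
We may restrict $r$ and $r'$ to $[\tau^{-C},\tau^C]$. This variable is bounded by
\[
CZ^2\,2^{id/2}\vartheta_i(r)\;2^{-js}a_j\vartheta_j(r')\,\big(\1_{Q_\la}(\by_t)+\1_{Q_\la}(\by_{t-r})\big).
\]
Lemma \ref{cov}, Minkowski's inequality and \eqref{theta} give
\[
\Var\Big(2^{-is}\int_T\langle G_t(\psi_\la),G_t(f_j)\rangle dt\Big)\prec2^{-id}a_j^2\big(L\gamma_i^2+L^{2H}\big).
\]
There are $O(2^{id})$ indices at level $i$. Summing over them and over $i\le j$, we obtain
\begin{equation}\label{fluct}
\E\sup_{g\in S_j}\Big|\int_T\big(\langle G_t(g),G_t(f_j)\rangle-\Sigma_b(g,f_j)\big)dt\Big|\prec a_j\big(L^{1/2}\gamma_j+L^H\big).
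\end{equation}
The quantity $(\hat I_k-I_k)((0,g),(0,f_j))$ is the integral in \eqref{fluct} plus
\[
L(\Sigma_b-\Sigma)(g,f_j)+\int_T\langle\rho_t(g),\varphi_t(0,f_j)\rangle dt+\int_T\langle G_t(g),\rho_t(f_j)\rangle dt .
\]
By Proposition \ref{resp}, \eqref{G}, \eqref{rho} and \eqref{fluct},
\[
\E\sup_{g\in S_j}\big|(\hat I_k-I_k)((0,g),(0,f_j))\big|\prec a_j\big(L^{1/2}\gamma_j+L^H+L\omega\big).
\]
The cross term is $(\hat I_k-I_k)((n,0),(0,f_j))=\int_Tq_t\langle n,G_t(f_j)+\rho_t(f_j)\rangle dt$. Apply Lemma \ref{cov} with $i=0$ to the increments of $f_j(\by)$, integrate against $\pi$, and use \eqref{rho}. The expected supremum of the cross term over $|n|^2\int_Tq^2\le1$ is then $\prec a_j(L^{H-1/2}+L^{1/2}\omega)$.

By \eqref{block}, $R_k(n,g)\le1$ implies $|g|_s\lesssim L^{-1/2}$ and $|n|^2\int_Tq^2\lesssim1$. Therefore
\begin{equation}\label{ekj}
\E\,e_{k,j}(x^h)\prec a_j\big(\gamma_j+\tau^{H-1/2}+\tau^{1/2}\omega\big)\lesssim\err .
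\end{equation}
Finally $e_{k,-1}=0$, because $\hat I_k=I_k$ on $V_{-1}$.

\medskip\noindent
{\it Step 5.} We conclude the proof of Proposition \ref{master}. In each block, switch $\varphi$ off as soon as the information accumulated in that block reaches $R_k/(8\Gamma^4)$ in some direction. Let $(\PP_x)$ be the experiment defined by this stopped integrand, with reference measure $\PP^\tau_{b_0}$. By Step 2, stopping has negligible probability under $\PP_b^\tau$. By \eqref{step1} and Lemma \ref{TV} with $a=\err^{1/2}$, the laws $\PP^\tau_b$ and $\PP_{x^h}$ are within total variation $\prec\err^{1/2}$.

Together with \eqref{ekj}, this shows that each of the $K\prec\zeta$ terms of the sum in Proposition \ref{lind} is $\prec\err^{1/2}$. Also $R_K(x^h)\prec\zeta\err^2$. Hence $\cE_\tau(b_0,\Theta)$ is within $\prec\zeta\err^{1/2}$ of the Gaussian shift with information $R_0$ and parameter $x^h$.

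Now $R_0(x^h)=R_K(x^h)+R_{\tau,b_0}(m+f_{\le J})$. Removing $R_K$ costs $\prec\zeta^{1/2}\err$. Restoring the levels above $J$ costs $R_{\tau,b_0}(f-f_{\le J})^{1/2}$, which is $\prec\tau^{-1/2}$ by \eqref{point}. Since $\theta$ is arbitrary, Proposition \ref{master} is proved.

\medskip\noindent
{\it Step 6.} It remains to evaluate $\err$ for $\Theta=\Theta_\tau(b_0,\beta,\eta)$. Put $\delta=\tau^{-1/(2\beta-2s+d)}$. Use the constraint on $\|f\|_{s-d/2}$ when $2^j\le1/\delta$, and the constraint on $\|f\|_\beta$ otherwise. This gives
\[
\|f\|_a\le\tau^\eta\delta^{\beta-a}\qquad\text{for }s-d/2\le a\le\beta .
\]
For $d\ge2$ we may take $a=1-1/H$, while for $d=1$ we have $\|f\|_{1-1/H}\le\|f\|_{s-d/2}$. In both cases $\tau^{1/2}\|f\|_{1-1/H}\le\tau^\eta\delta^{s-\beta_0}$. Thus
\[
\err\lesssim\tau^{2\eta}\big(\tau^{H-1}+\delta^{\beta-\beta_0}+\tau^{H-1/2}\delta^{\beta-s}\big).
\]
The second term in parentheses is a negative power of $\tau$ exactly when $\beta>\beta_0$, and the third exactly when $\beta>\beta_1$. Taking $\eta$ small proves Theorem \ref{main}(i).\qed

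\section{Proof of Theorem \ref{global}}\label{pfg}

The lower bound on $r_\tau$ follows from Theorem \ref{main}(i) by restricting the parameter set. For the other claims we localize in several stages, in the spirit of \cite{Nu}. Below, ``with high probability'' means with probability tending to one, uniformly in $b\in\cC$. All preliminary estimators take their values in finite subsets of $\cC$.

\medskip\noindent
{\it Step 1.} We construct an estimator with $\|\hat b-b\|_\infty\le\tau^{-c}$ with high probability, for some $c>0$. Fix a small $\theta>0$. Let $\mathcal M$ be a $\tau^{-\theta}$-net of $\cC$ in the supremum norm, with $\log|\mathcal M|\lesssim\tau^{\theta d}$. Let $\tilde b$ maximize the likelihood over $\mathcal M$.

For $h=b'-b$, write $\log(d\PP^\tau_{b'}/d\PP^\tau_b)=M(h)-\frac12\mathcal J(h)$, where $\mathcal J(h)=\int_0^\tau|A[h(Y)]|^2$. We have $\E_b\exp(\frac12M(h)-\frac18\mathcal J(h))\le1$. So with high probability the log-likelihood ratio is at most $2\log(\tau|\mathcal M|)-\frac14\mathcal J(h)$, for all $b'\in\mathcal M$. At the point of $\mathcal M$ nearest to $b$, \eqref{point} gives $\mathcal J\prec\tau^{1-\theta/H}$. There the ratio exceeds $-\tau^{1-\theta}$ with high probability. Hence, with high probability, $\mathcal J(\tilde b-b)\lesssim\tau^{1-\theta}$.

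Write $\tilde b-b=m+f$, and let $2^j\asymp\tau^\theta$. By \eqref{ADK} and \eqref{point}, whose bounds are uniform in $m$ and $f$,
\[
\tau^{-1/2}\big\|A[(m+f)(Y)]-G(f_{\le j})\big\|_{L^2[0,\tau]}\prec\tau^{-\theta(1-s)}+\tau^{-\nu}.
\]
As in Step 4 of Section \ref{pf}, the entries $\tau^{-1}\int_0^\tau\langle G_t(\psi_\la),G_t(\psi_{\la'})\rangle dt$ with $|\la|,|\la'|\le j$ have standard deviation $\prec2^{Cj}\tau^{H-1}$. For small $\theta$, Lemma \ref{fisher} then shows that with high probability
\[
\tau^{-1}\int_0^\tau|G_t(g)|^2dt\gtrsim|g|_s^2\qquad\text{for all }g\in V_{\le j}.
\]
So $|f|_0$ is bounded by a negative power of $\tau$. The same is true of $\|f\|_\infty$, because $f$ is Lipschitz. To correct the constant, note that
\[
\tilde b+\frac1\tau\Big(Y_\tau-y_0-\int_0^\tau\tilde b(Y_u)du\Big)=b+f-\frac1\tau\int_0^\tau f(Y_u)du+\frac{B_\tau}\tau .
\]
Let $\hat b$ be the point of $\mathcal M$ nearest to the left side.

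\medskip\noindent
{\it Step 2.} We show that the path can be restarted. Let $\hat b$ depend on $Y|_{[0,t]}$ and on an independent randomization. Suppose that $\|\hat b-b\|_\infty\le\tau^{-c}$ with high probability, and let $t\tau^c\le t'<\tau$. From the data, compute the solution of
\[
dY'_u=\hat b(Y'_u)\,du+dY_{t'+u}-\hat b(Y_{t'+u})\,du,\qquad Y'_0=y_0,\quad u\le\tau-t'.
\]
We claim that the law of $(\hat b,Y')$ is within $o(1)$, in total variation, of the product of the law of $\hat b$ and $\PP_b^{\tau-t'}$.

Indeed, $Y'$ solves \eqref{sde} with drift $b$ and noise $B_{t'+\cdot}-B_{t'}+\int_0^\cdot v$, where
\[
v_u=(b-\hat b)(Y_{t'+u})-(b-\hat b)(Y'_u).
\]
Since $\hat b\in\cB$, we have $|Y_{t'+u}-Y'_u|\lesssim Ze^{-\alpha u}$. On the event $\|\hat b-b\|_\infty\le\tau^{-c}$, the process $v$ is thus $O(\tau^{-c}\wedge Ze^{-\alpha u})$, with modulus of continuity $O(Z\varpi)$. By \eqref{theta}, its extension by zero has $\dot H^\nu$ norm $\prec\tau^{-c(1-s)}$. This shift of the noise is adapted and acts only after time $t'$. By \eqref{CM} and Lemma \ref{TV}, it can be removed at a cost $o(1)$. Lemma \ref{decor}(ii) then proves the claim.

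\medskip\noindent
{\it Step 3.} We improve the localization. Consider the Gaussian shift with information $R_{\tau,b_0}$. By Lemma \ref{fisher},
\[
2^{2|\la|s}f_\la^2\lesssim\tau^{-1}R_{\tau,b_0}(h),\qquad|m|^2\lesssim\tau^{2H-2}R_{\tau,b_0}(h).
\]
So $2^{|\la|s}f_\la$ and $m$ have unbiased Gaussian estimators, of variances $O(\tau^{-1})$ and $O(\tau^{2H-2})$. Choose a point $\hat b$ in a $\tau^{-2}$-net of $\cC$ which agrees with these estimates, for $|\la|\le J$, up to $\tau^{\eta/4}$ times these standard errors. Above level $J$, Lipschitz continuity gives $2^{|\la|s}|f_\la|\lesssim\tau^{-2}$. With high probability such a point exists, and $b-\hat b\in\Theta_\tau(\hat b,\beta,\eta/2)$. This implies that $b\in\cC_t(\hat b)$ for all $1\le t\le\tau^{1+\eta}$. By Theorem \ref{main}(i), model \eqref{sde} admits a randomized estimator with the same property, uniformly in $b_0\in\cC$ and $b\in\cC_\tau(b_0)$.

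Apply Step 1 to the path on $[0,\tau^{1/2}]$. This gives $\hat b_0$ such that $b\in\cC_{\tau^{c_1}}(\hat b_0)$ with high probability, for a small $c_1>0$. Choose exponents
\[
c_1<\dots<c_n=\frac1{1+\eta}<c'_1<\dots<c'_{n+1}<1,\qquad c_{i+1}\le(1+\eta)c_i .
\]
At stage $i\le n$, restart the path at time $\tau^{c'_i}$ using $\hat b_{i-1}$, and keep $Y'$ on $[0,\tau^{c_i}]$. Let $\hat b_i$ be the estimator just described, with centre $\hat b_{i-1}$ and horizon $\tau^{c_i}$. It depends only on the path up to time $2\tau^{c'_i}$. By Step 2 and induction, with high probability $b\in\cC_t(\hat b_n)$ for all $1\le t\le\tau$. This is the first claim of the theorem.

Restart once more at time $\tau^{c'_{n+1}}$, and put $\theta=1-c'_{n+1}$. We obtain a path of length $\tau'=\tau-\tau^{1-\theta}$ which is asymptotically independent of $\hat b_n$. For each value $b_0$ of $\hat b_n$, Theorem \ref{main}(i) provides a procedure based on this path whose risk on $\cC_{\tau'}(b_0)$ is at most $r_\tau(b_0,\tau')+o(1)$. This gives the upper bound on $r_\tau$.\qed

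\section{Ornstein--Uhlenbeck case}\label{ou}

We now prove Theorem \ref{main}(ii). Here $b_0(x)=-x$ and $\alpha<1<\Lambda$, so $b_0+h\in\cB$ whenever $h$ is small in Lipschitz norm. Decreasing $\eta$ can only decrease the distance, so we assume $\eta<1-H$. In each of two cases we give a Bayes problem, with a loss in $\{0,1\}$, whose risk tends to $0$ in the Gaussian model and to $1$ in model \eqref{sde}.

\subsection{Unvisited cells}
Suppose $\beta<\beta_0$, so that $0<2(\beta-s)<d-1/H$. We can then choose a level $j$, with $\delta=2^{-j}$ comparable to a negative power of $\tau$, and a small $\kappa\in(0,1)$, such that
\[
\tau\delta^{2(\beta-s)}\ge\tau^{2\kappa},\qquad\tau\delta^{d-1/H}\le\tau^{-2\kappa}.
\]
Take $n\asymp\delta^{-d}$ wavelets $\psi_1,\dots,\psi_n$ of level $j$ with disjoint supports in $[0,1]^d$. Note that $n\ge\tau$ for large $\tau$. For independent uniform signs $\sigma_i$, put
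\[
f_\sigma=\delta^s\Big(\frac{\tau^{\kappa-1}}n\Big)^{1/2}\sum_i\sigma_i\psi_i .
\]
Then $\|f_\sigma\|_\beta\lesssim\tau^{-\kappa/2}$ and $\|f_\sigma\|_{s-d/2}\le\tau^{-1/2}$. Since $\beta\ge1$, the Lipschitz norm of $f_\sigma$ tends to zero. Hence $f_\sigma\in\Theta_\tau$ for large $\tau$.

The task is to guess signs $\hat\sigma_i$ such that $\sum_i\hat\sigma_i\sigma_i\ge x$, where $x=c(n\tau^\kappa)^{1/2}$ and $c$ is small. By Lemma \ref{fisher}, the Gaussian model is more informative than observing $z\sigma_i+\xi_i$, with independent standard normal $\xi_i$ and $z^2\asymp\tau^\kappa/n$. Take the signs of these observations. The sum then has mean at least $2x$ and variance at most $n$, so we succeed with probability tending to one.

In model \eqref{sde}, let $\mathcal V$ be the set of $i$ such that $Y$ meets the support of $\psi_i$. By the modulus of continuity of $Y$, we have $|\mathcal V|\prec\tau\delta^{-1/H}\lesssim n\tau^{-2\kappa}$. So $|\mathcal V|\le n_1:=n\tau^{-3\kappa/2}$ with probability tending to one. The likelihood \eqref{lik} does not involve the signs outside $\mathcal V$. Given the data, these signs are thus independent and uniform, and
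\[
\PP\Big(\sum_{i\notin\mathcal V}\hat\sigma_i\sigma_i\ge x/2\Big)\lesssim\tau^{-\kappa}.
\]
Let $\mathbf Q$ be the law under which $Y$ has drift $b_0$ and is independent of $\sigma$. Let $\Omega_1$ be the event that $|\mathcal V|\le n_1$ and $\sum_{i\in\mathcal V}\hat\sigma_i\sigma_i\ge x/2$. Hoeffding's inequality gives $\mathbf Q(\Omega_1)\le\exp(-c'\tau^{5\kappa/2})$. By \eqref{lik} and \eqref{point}, the relative entropy of the true joint law $\PP$ with respect to $\mathbf Q$ is $\prec\tau\|f_\sigma\|_s^2\asymp\tau^\kappa$. Therefore
\[
\PP(\Omega_1)\le\frac{\mathrm{KL}(\PP\,|\,\mathbf Q)+\log2}{\log(1/\mathbf Q(\Omega_1))}\longrightarrow0 .
\]
Every procedure thus fails with probability tending to one.

\subsection{Long memory}
In the remaining case $\beta_0\le\beta<\beta_1=\beta_*$. Let $V'$ be the span of the wavelets of level $j$ supported in $[\frac13,\frac23]^d$. Choose $j$ so that $n=\dim V'\asymp\tau^{2-2H-\eta}$. Let $e_1$ be the first basis vector of $\R^d$, and put
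\[
z=\tau^{H-1+\eta},\qquad b_1=b_0-ze_1,\qquad\Theta'=\{f\in V':\ \|f\|_{s-d/2}\le\tau^{-1/2}\log\tau\}.
\]
Since $\beta_1-s+d/2=d/(4-4H)$, there is $\beta'>\beta_*$ such that $\|f\|_{\beta'}\to0$ uniformly on $\Theta'$. Hence $-ze_1+\Theta'\subset\Theta_\tau(b_0,\beta,\eta)$ for large $\tau$.

On this subset the Gaussian experiment is a translate of $\cG(R_{\tau,b_0},\Theta')$. On the other hand, apply Theorem \ref{main}(i) with centre $b_1$ and smoothness $\beta'$. It shows that model \eqref{sde} on the same subset is asymptotically equivalent to $\cG(R_{\tau,b_1},\Theta')$. We compare the two forms and claim that, for some $c>0$,
\begin{equation}\label{less}
R_{\tau,b_1}\le(1-cz)R_{\tau,b_0}\quad\text{on }V'.
\end{equation}

Under $b_0$, the coordinates of $\by$ are independent centered Gaussian processes. Their covariance function satisfies $0\le c_r\le c_0$, because $H>1/2$. The stationary solution for $b_1$ is $\by-ze_1$. The ratio of the densities of $(\by_0,\by_r)$ under $b_1$ and $b_0$ is therefore
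\[
\exp\Big(-\frac{z(x_1+y_1)+z^2}{c_0+c_r}\Big).
\]
Suppose that one of $x,y$ lies in $[\frac13,\frac23]^d$ and that $|x-y|\le\frac13$. Then $x_1+y_1\ge\frac13$, and the ratio is at most $1-c'z$. In general it exceeds $1-c'z$ by at most $Cze^{C|x_1+y_1|}$.

Given $\by_0=x\in[\frac13,\frac23]^d$, the increment $\by_r-x$ is Gaussian, with mean and variance $O(1\wedge r^{2H})$. The pair $(\by_0,\by_r)$ is also exchangeable. Hence, for $g\in V'$,
\[
\E\Big[|g(\by_r)-g(\by_0)|^2e^{C|\by_0+\by_r|}\1_{\{|\by_r-\by_0|>1/3\}}\Big]\lesssim(1\wedge r^{2H})\,|g|_0^2 .
\]
By \eqref{gag} we obtain
\[
\Sigma_{b_1}(g)\le(1-c'z)\Sigma_{b_0}(g)+Cz|g|_0^2 .
\]
In addition, $|\mu_{b_0}(g)|^2\lesssim|g|_0^2$ and $|\mu_{b_1}(g)|^2\le|\mu_{b_0}(g)|^2+Cz|g|_0^2$. By Lemma \ref{fisher}, $|g|_0^2\lesssim2^{-2js}\Sigma_{b_0}(g)$, so these error terms can be absorbed. This proves \eqref{less}.

Give $f$ the standard Gaussian prior of $(V',R_{\tau,b_0})$. By Lemma \ref{fisher}, each $2^{js}f_\la$ has variance $O(1/\tau)$, so the prior mass of $\Theta'$ tends to one. In $\cG(R_{\tau,b_0})$, the error $R_{\tau,b_0}(\hat f-f)$ of the posterior mean has the law of $\chi_n^2/2$. By \eqref{less}, the experiment $\cG(R_{\tau,b_1})$ is less informative than $\cG((1-cz)R_{\tau,b_0})$. In the latter, Anderson's lemma shows that the error of any estimator is stochastically larger than $\chi^2_n/(2-cz)$. Since $z\sqrt n\asymp\tau^{\eta/2}\to\infty$, the loss
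\[
\1\big\{R_{\tau,b_0}(\hat f-f)>\tfrac n2+\tfrac{czn}8\big\}
\]
has Bayes risk tending to $0$ in $\cG(R_{\tau,b_0},\Theta')$ and to $1$ in $\cG(R_{\tau,b_1},\Theta')$. This completes the proof of Theorem \ref{main}.\qed

\begin{thebibliography}{99}

\bibitem{BL} L. D. Brown and M. G. Low, Asymptotic equivalence of nonparametric regression and white noise. \emph{Ann. Statist.} 24 (1996).

\bibitem{BZ} L. D. Brown and C.-H. Zhang, Asymptotic nonequivalence of nonparametric experiments when the smoothness index is $1/2$. \emph{Ann. Statist.} 26 (1998).

\bibitem{CG} R. Catellier and M. Gubinelli, Averaging along irregular curves and regularisation of ODEs. \emph{Stochastic Process. Appl.} 126 (2016).

\bibitem{Ch} K. Chiba, LAN property for stochastic differential equations driven by fractional Brownian motion of Hurst parameter $H\in(1/4,1/2)$. arXiv:1804.04108.

\bibitem{CM} F. Comte and N. Marie, Nonparametric estimation in fractional SDE. \emph{Stat. Inference Stoch. Process.} 22 (2019).

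\bibitem{DR1} A. Dalalyan and M. Rei{\ss}, Asymptotic statistical equivalence for scalar ergodic diffusions. \emph{Probab. Theory Related Fields} 134 (2006).

\bibitem{DR2} A. Dalalyan and M. Rei{\ss}, Asymptotic statistical equivalence for ergodic diffusions: the multidimensional case. \emph{Probab. Theory Related Fields} 137 (2007).

\bibitem{DRo} A. Debussche and M. Romito, Existence of densities for the 3D Navier--Stokes equations driven by Gaussian noise. \emph{Probab. Theory Related Fields} 158 (2014).

\bibitem{DU} L. Decreusefond and A. S. \"Ust\"unel, Stochastic analysis of the fractional Brownian motion. \emph{Potential Anal.} 10 (1999).

\bibitem{Ha} M. Hairer, Ergodicity of stochastic differential equations driven by fractional Brownian motion. \emph{Ann. Probab.} 33 (2005).

\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{LY} L. Le Cam and G. L. Yang, \emph{Asymptotics in Statistics}, 2nd ed. Springer, 2000.

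\bibitem{LPS} X.-M. Li, F. Panloup and J. Sieber, On the (non)stationary density of fractional-driven stochastic differential equations. \emph{Ann. Probab.} 51 (2023).

\bibitem{LNT} Y. Liu, E. Nualart and S. Tindel, LAN property for stochastic differential equations with additive fractional noise and continuous time observation. \emph{Stochastic Process. Appl.} 129 (2019), 2880--2902.

\bibitem{LZ} M. G. Low and H. H. Zhou, A complement to Le Cam's theorem. \emph{Ann. Statist.} 35 (2007).

\bibitem{Me} Y. Meyer, \emph{Wavelets and Operators}. Cambridge University Press, 1992.

\bibitem{NO} D. Nualart and Y. Ouknine, Regularization of differential equations by fractional noise. \emph{Stochastic Process. Appl.} 102 (2002).

\bibitem{Nu} M. Nussbaum, Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24 (1996).

\bibitem{Re} M. Rei{\ss}, Asymptotic equivalence for nonparametric regression with multivariate and random design. \emph{Ann. Statist.} 36 (2008).

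\bibitem{Sa} B. Saussereau, Nonparametric inference for fractional diffusion. \emph{Bernoulli} 20 (2014).

\bibitem{SH} J. Schmidt-Hieber, Asymptotic equivalence for regression under fractional noise. \emph{Ann. Statist.} 42 (2014).

\end{thebibliography}

\end{document}
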